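# A short proof of the limit theorems for estimators in models driven by fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berzin and León estimated the Hurst index and the diffusion coefficient of an equation driven by a fractional Brownian motion, $1/2<H<1$, from the second derivative of a smoothed trajectory. We give an elementary proof of their consistency and central limit theorems. One covariance inequality for finite Gaussian vectors yields the variance bound, the asymptotic normality and the asymptotic independence from the driving noise. No diagram formula, fourth moment theorem, fractional calculus or change of measure is needed. The proof works for locally Lipschitz coefficients, gives stable convergence in the presence of a drift, and covers a model left as a conjecture in the original paper.

## 1. Introduction

Consider a fractional Brownian motion (fBm) $b_H$ of index $1/2<H<1$ and the pathwise equation

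$$X(t)=c+\int_0^t\sigma(X(u))\,\mathrm db_H(u)+\int_0^t\mu(X(u))\,\mathrm du. \tag{1}$$

Berzin and León [6] observe a mollification $X_\varepsilon$ of $X$ and study $\int_0^1h(X_\varepsilon(u))|\ddot X_\varepsilon(u)|^k\,\mathrm du$ for $k\ge1$. Their main result comes in two forms. For general coefficients, the normalized functional converges almost surely and has mixed Gaussian fluctuations [6, Theorems 3.8 and 3.9]. In four parametric models, regression over several scales gives asymptotically Gaussian estimators of $H$ and $\sigma$ [6, Theorem 3.2]. We prove both forms, for all $1/2<H<1$ and all real $k\ge1$.

In [6] the parametric form rests on a central limit theorem from [5], obtained by the diagram formula. The functional form rests on an extension, not written out there, of a weighted limit theorem from [4]. The drift is then added by the fractional Girsanov theorem. Discrete observations are treated in the monograph [3].

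The shortest later route known to us is the one developed for power variations by Corcuera, Nualart and Woerner [9], and for higher-order differences by Hu, Nualart and Zhou [11]. It expands the functional in Wiener chaos, checks a fourth-moment-type criterion in each chaos, and controls the tail of the expansion. It then proves an $L^4$ tightness bound, and inserts the random weight by a theorem of Corcuera, Nualart and Podolskij [8] proved with fractional calculus. Liu and Tindel [12] handle the weight by a sewing argument instead.

In Section 3.1 we replace this chain by two observations. Cutting the time interval at a point factorizes the characteristic function of the normalized functional up to an error $O(\varepsilon)$. Separating the functional from finitely many values of $b_H$ costs $O(\varepsilon^{H-1/2})$. Both follow from one Gaussian integration by parts. Since cuts are so cheap, the blocks can be taken short enough for Lyapunov's condition to follow from the triangle inequality. A geometric series, using only the variance, then inserts the weight.

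In Section 3.2 a pathwise estimate transfers the result to $X$. The drift needs no separate treatment, because second derivatives annihilate affine functions. Section 3.3 is the case of a constant weight.

The individual tools are not new. Factorizing characteristic functions by a covariance inequality is Newman's method [14]. See [7] and [16] for quasi-associated and Gaussian systems, [2] for a Lindeberg formulation, and [13] for a recent use with Gaussian fields. The Gaussian interpolation behind the inequality is classical [10]. The dyadic series is a form of Young's argument [17], in the spirit of [8] and [12]. The pathwise linearization follows [9], and the subsequence method for almost sure limits is of the kind used in [1]. Our contribution is to show that these tools alone prove the theorems of [6], including the underlying Gaussian limit theorems.

## 2. Hypothesis and notation

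Fix $1/2<H<1$ and a real $k\ge1$. As in [6], $b_H$ is the continuous centered Gaussian process on $\mathbb R$ with

$$\mathbb E[b_H(t)b_H(s)]=\frac{|t|^{2H}+|s|^{2H}-|t-s|^{2H}}{2\,\Gamma(2H+1)\sin(\pi H)}.$$

Its paths are locally Hölder of every order less than $H$. Our only hypothesis on the model is the following.

**(L)** The functions $\sigma(\cdot)$ and $\mu(\cdot)$ are locally Lipschitz, and $X$ is a solution of (1) whose paths are almost surely locally Hölder of every order less than $H$.

Such a solution exists and is unique when $\sigma,\mu$ are Lipschitz and $\dot\sigma$ is locally Hölder of some order greater than $1/H-1$ [15]. So (L) holds under hypotheses (H1), (H2) of [6], and in the four parametric models. We put $X(t)=c$ for $t<0$.

Let $\varphi$ be a $C^2$ probability density supported in $[-1,1]$. For a continuous function $x$, write

$$x_\varepsilon(u):=\int\varphi(s)x(u-\varepsilon s)\,\mathrm ds,\qquad D_\varepsilon x(u):=\varepsilon^2\ddot x_\varepsilon(u)=\int\ddot\varphi(s)x(u-\varepsilon s)\,\mathrm ds.$$

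Since $D_\varepsilon$ vanishes on affine functions,

$$|D_\varepsilon x(u)|\le\|\ddot\varphi\|_1\sup_{|t-u|\le\varepsilon}|x(t)-p(t)|\qquad\text{for every affine }p. \tag{2}$$

Let $N$ be a standard Gaussian variable, $m_k:=\mathbb E|N|^k$ and $g_k(x):=|x|^k/m_k-1$. Set

$$Z_\varepsilon(u):=\frac{D_\varepsilon b_H(u)}{\sigma_{2H}\,\varepsilon^H},\qquad \sigma_{2H}^2:=\mathbb E[(D_1b_H(0))^2]=\frac1{2\pi}\int|y|^{3-2H}|\widehat\varphi(y)|^2\,\mathrm dy. \tag{3}$$

By self-similarity and stationarity of increments, each $Z_\varepsilon(u)$ is standard Gaussian. For the same reason, the correlation $\rho_H(x,a,a'):=\mathbb E[Z_{a\varepsilon}(u+\varepsilon x)Z_{a'\varepsilon}(u)]$ depends on neither $u$ nor $\varepsilon$.

To treat several scales together, fix $c_1,\dots,c_\ell>0$ and $d_1,\dots,d_\ell\in\mathbb R$, and define

$$G_\varepsilon(u):=\sum_{i=1}^\ell d_i\,g_k(Z_{c_i\varepsilon}(u)),\qquad S_\varepsilon(f):=\frac1{\sqrt\varepsilon}\int_0^1f(u)G_\varepsilon(u)\,\mathrm du,$$

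$$R(x):=\mathbb E[G_\varepsilon(u+\varepsilon x)G_\varepsilon(u)],\qquad \tau^2=\tau^2(\mathbf c,\mathbf d):=\int_{\mathbb R}R(x)\,\mathrm dx.$$

The last integral converges by Lemma 3.1 below. When $\ell=c_1=d_1=1$ we write $\sigma_{g_k}$ for $\tau$. Remark 1 of Section 3.3 identifies these constants with those of [6].

Let $\widehat W$ be a Brownian motion independent of the original probability space. Stable convergence of $T_\varepsilon$ to $\tau\int_0^1f\,\mathrm d\widehat W$ means that

$$\mathbb E[Ue^{\mathrm i\lambda T_\varepsilon}]\longrightarrow\mathbb E\big[Ue^{-\lambda^2\tau^2\|f\|_2^2/2}\big]$$

for all real $\lambda$ and integrable $U$, where $\|f\|_2^2=\int_0^1f^2$. It implies convergence in law.

We take $0<\varepsilon\le1$, and limits are as $\varepsilon\to0$ unless stated otherwise. The symbols $\mathbf C$ and $\mathbf C(\omega)$ denote finite constants, deterministic and random respectively, that do not depend on $\varepsilon$. For complex variables, $\operatorname{Cov}(U,V):=\mathbb E[UV]-\mathbb E[U]\,\mathbb E[V]$.

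## 3. Results

### 3.1. Weighted functionals of the smoothed fBm

**Theorem 3.1.**

(1) *Almost surely, $\int_0^1f(u)g_k(Z_\varepsilon(u))\,\mathrm du\to0$ for every continuous function $f$.*

(2) *Let $f$ be any process with $\alpha$-Hölder paths on $[0,1]$, where $1/2<\alpha\le1$. Then $S_\varepsilon(f)$ converges stably to $\tau\int_0^1f\,\mathrm d\widehat W$.*

All we use about the dependence structure is the next lemma, proved in the Appendix.

**Lemma 3.1.** *Let $f,\tilde f$ be deterministic step functions on $[0,1]$.*

(1) $\int(1+|x|)|R(x)|\,\mathrm dx<\infty$.

(2) *If, for some $t$, $f$ vanishes to the right of $t$ and $\tilde f$ to the left of $t$, then*

$$\big|\operatorname{Cov}(S_\varepsilon(f),S_\varepsilon(\tilde f))\big|+\big|\operatorname{Cov}(e^{\mathrm iS_\varepsilon(f)},e^{\mathrm iS_\varepsilon(\tilde f)})\big|\le\mathbf C\|f\|_\infty\|\tilde f\|_\infty\,\varepsilon,$$

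*with $\mathbf C$ independent of $t,f,\tilde f$.*

(3) *If $Y$ is a finite real linear combination of values of $b_H$, then $\operatorname{Cov}(e^{\mathrm iY},e^{\mathrm iS_\varepsilon(f)})=O(\varepsilon^{H-1/2})$.*

**Proof of Theorem 3.1.** For a deterministic step function $f$, extended by zero,

$$\mathbb E[S_\varepsilon(f)^2]=\int R(x)\int f(u+\varepsilon x)f(u)\,\mathrm du\,\mathrm dx.$$

As $R$ is integrable, the Cauchy–Schwarz inequality and dominated convergence give

$$\mathbb E[S_\varepsilon(f)^2]\le\|R\|_1\|f\|_2^2,\qquad \mathbb E[S_\varepsilon(f)^2]\to\tau^2\|f\|_2^2. \tag{4}$$

(1) Let $I\subset[0,1]$ be a dyadic interval and $\varepsilon_n:=n^{-2}$. By (4), $\mathbb E(\int_Ig_k(Z_{\varepsilon_n}))^2\le\mathbf Cn^{-2}$. This is summable, so $\int_I|Z_{\varepsilon_n}|^k\to m_k|I|$ almost surely.

Take $2H/3<\gamma<H$. For $\varepsilon_{n+1}\le\varepsilon\le\varepsilon_n$, the Hölder continuity of $b_H$ gives

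$$\sup_{[0,1]}|D_\varepsilon b_H-D_{\varepsilon_n}b_H|\le\mathbf C(\omega)n^{-3\gamma}=o(\varepsilon_n^H).$$

Hence $(\varepsilon/\varepsilon_n)^HZ_\varepsilon-Z_{\varepsilon_n}\to0$ uniformly. Since $\varepsilon/\varepsilon_n\to1$, the triangle inequality in $L^k(I)$ yields $\int_I|Z_\varepsilon|^k\to m_k|I|$. Almost surely this holds for all dyadic $I$. The positive measures $m_k^{-1}|Z_\varepsilon(u)|^k\mathrm du$ therefore converge weakly to Lebesgue measure on $[0,1]$, which is assertion (1).

(2) Since $f$ may be replaced by $\lambda f$, it suffices to prove that

$$\mathbb E[Ue^{\mathrm iS_\varepsilon(f)}]\to\mathbb E\big[Ue^{-\tau^2\|f\|_2^2/2}\big]\qquad\text{for every integrable }U. \tag{5}$$

*Step 1: $f$ is a deterministic step function and $U=1$.* Cut $[0,1]$ into $n:=\lceil\varepsilon^{-4/5}\rceil$ consecutive intervals $I_j$ of equal length, and put $\xi_j:=S_\varepsilon(f\mathbf 1_{I_j})$. Detaching the blocks one at a time by Lemma 3.1(2), we get

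$$\Big|\mathbb Ee^{\mathrm iS_\varepsilon(f)}-\prod_j\mathbb Ee^{\mathrm i\xi_j}\Big|+\Big|\mathbb E[S_\varepsilon(f)^2]-\sum_j\mathbb E\xi_j^2\Big|\le\mathbf Cn\varepsilon.$$

Compare $\xi_j$, which is centered, with a centered Gaussian variable of the same variance. Taylor's formula and then Minkowski's inequality give

$$\big|\mathbb Ee^{\mathrm i\xi_j}-e^{-\mathbb E\xi_j^2/2}\big|\le\mathbb E|\xi_j|^3\le\mathbf C(n\sqrt\varepsilon)^{-3}.$$

All factors have modulus at most one, so the errors add up:

$$\big|\mathbb Ee^{\mathrm iS_\varepsilon(f)}-e^{-\mathbb E[S_\varepsilon(f)^2]/2}\big|\le\mathbf C\big(n\varepsilon+n^{-2}\varepsilon^{-3/2}\big)\le\mathbf C\varepsilon^{1/10}.$$

With (4), this proves (5) for $U=1$.

*Step 2: the same $f$ and any $U$.* Lemma 3.1(3) and Step 1 give (5) for $U=e^{\mathrm iY}$. These variables span a dense subspace of the integrable functions of $b_H$, and both sides of (5) are linear in $U$ and bounded by $\mathbb E|U|$. So (5) holds for every integrable function of $b_H$. Conditioning on $b_H$ extends it to every integrable $U$.

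*Step 3: $f$ is a Hölder process.* Let $\mathcal D_n$ be the partition of $[0,1[$ into $2^n$ dyadic intervals. Round both the argument and the value of $f$:

$$f_n(u):=2^{-n}\big\lfloor2^nf(2^{-n}\lfloor2^nu\rfloor)\big\rfloor.$$

The random function $f_n$ ranges over a countable set of step functions $q$. Applying Step 2 to $q$ and $U\mathbf 1_{\{f_n=q\}}$, and summing over $q$ by dominated convergence, proves (5) for $f_n$.

There is a finite random variable $K$ such that $\|f-f_n\|_\infty\le K2^{-n\alpha}$ for all $n$. Since $f_n-f_{n-1}$ is constant on each $I\in\mathcal D_n$, telescoping gives

$$|S_\varepsilon(f)-S_\varepsilon(f_m)|\le3K\sum_{n>m}2^{-n\alpha}\sum_{I\in\mathcal D_n}|S_\varepsilon(\mathbf 1_I)|.$$

By (4), the double sum has expectation at most $\mathbf C\sum_{n>m}2^{-n(\alpha-1/2)}$. As $K$ depends on neither $m$ nor $\varepsilon$, it follows that $S_\varepsilon(f_m)\to S_\varepsilon(f)$ in probability as $m\to\infty$, uniformly in $\varepsilon$. Also $\|f_m\|_2\to\|f\|_2$. Hence (5) passes from $f_m$ to $f$. □

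### 3.2. Functional estimation of $\sigma(\cdot)$

Let $h$ be a real function on an open set $\mathcal O\subset\mathbb R$ that almost surely contains $X([0,1])$. Define

$$V_\varepsilon(h):=\frac1{m_k}\int_0^1h(X_\varepsilon(u))\left|\frac{\varepsilon^{2-H}\ddot X_\varepsilon(u)}{\sigma_{2H}}\right|^k\mathrm du,\qquad f(u):=h(X(u))\,|\sigma(X(u))|^k.$$

Almost surely $X_\varepsilon([0,1])\subset\mathcal O$ for small $\varepsilon$. Here and below, a statistic may be given any fixed value when it is undefined.

**Theorem 3.2.** *Assume* (L).

(1) *If $h$ is continuous, then $V_\varepsilon(h)\to\int_0^1f(u)\,\mathrm du$ almost surely.*

(2) *If $h$ is locally Lipschitz, then*

$$V_\varepsilon(h)-\int_0^1f(u)\,\mathrm du=\int_0^1f(u)g_k(Z_\varepsilon(u))\,\mathrm du+o_{\mathrm{a.s.}}(\sqrt\varepsilon), \tag{6}$$

*and, stably,*

$$\frac1{\sqrt\varepsilon}\left[V_\varepsilon(h)-\int_0^1f(u)\,\mathrm du\right]\longrightarrow\sigma_{g_k}\int_0^1h(X(u))\,|\sigma(X(u))|^k\,\mathrm d\widehat W(u).$$

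**Remark 1.** The case $\mathcal O=\mathbb R$ contains Theorems 3.8 and 3.9 of [6], where $\sigma(\cdot)$ is positive. The $C^4$, growth and boundedness assumptions and the lower bound on $\sigma(\cdot)$ made there are not needed.

**Remark 2.** The choice $\sigma(x)=\sigma x$, $\mu(x)=\mu$, $h\equiv1$ gives the statement conjectured in Remark 4 after Theorem 3.9 of [6].

**Proof of Theorem 3.2.** Choose $1/2<\alpha<H$ so close to $H$ that $\beta:=(k+1)\alpha-kH>1/2$. Young's inequality [17] states that, for functions $x,y$ with finite $\alpha$-Hölder seminorms $[x]_\alpha,[y]_\alpha$,

$$\Big|\int_u^t(x(s)-x(u))\,\mathrm dy(s)\Big|\le\mathbf C[x]_\alpha[y]_\alpha|t-u|^{2\alpha}.$$

Both $\sigma(X)$ and $\mu(X)$ are $\alpha$-Hölder. So for $u,t\in[0,2]$, equation (1) gives

$$\big|X(t)-X(u)-\mu(X(u))(t-u)-\sigma(X(u))(b_H(t)-b_H(u))\big|\le\mathbf C(\omega)|t-u|^{2\alpha}.$$

Applying (2) to $t\mapsto X(t)-\sigma(X(u))b_H(t)$, we obtain

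$$|D_\varepsilon X(u)-\sigma(X(u))D_\varepsilon b_H(u)|\le\mathbf C(\omega)\varepsilon^{2\alpha},\qquad\varepsilon\le u\le1.$$

On the whole of $[0,1]$, Hölder continuity and (2) give

$$|D_\varepsilon X|+|D_\varepsilon b_H|+|X_\varepsilon-X|\le\mathbf C(\omega)\varepsilon^\alpha.$$

We use the first bound on $[\varepsilon,1]$ and the second on $[0,\varepsilon]$. With $||x|^k-|y|^k|\le k(|x|+|y|)^{k-1}|x-y|$, they yield

$$\varepsilon^{-kH}\int_0^1\Big||D_\varepsilon X|^k-|\sigma(X)D_\varepsilon b_H|^k\Big|\,\mathrm du\le\mathbf C(\omega)\varepsilon^{(k-1)\alpha-kH}(\varepsilon^{2\alpha}+\varepsilon^{1+\alpha})\le\mathbf C(\omega)\varepsilon^\beta.$$

For small $\varepsilon$, the ranges of $X_\varepsilon$ and $X$ on $[0,1]$ lie in one compact interval of $\mathcal O$. Moreover $\int_0^1|Z_\varepsilon|^k$ stays bounded, by Theorem 3.1(1). Therefore

$$\Big|V_\varepsilon(h)-\frac1{m_k}\int_0^1f\,|Z_\varepsilon|^k\,\mathrm du\Big|\le\mathbf C(\omega)\Big(\varepsilon^\beta+\sup_{[0,1]}|h(X_\varepsilon)-h(X)|\Big).$$

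If $h$ is continuous, the right side tends to zero and Theorem 3.1(1) gives assertion (1). If $h$ is locally Lipschitz, the right side is $O(\varepsilon^\beta+\varepsilon^\alpha)=o(\sqrt\varepsilon)$, which is (6). In that case $f$ is $\alpha$-Hölder, because $k\ge1$, and Theorem 3.1(2) gives the stable convergence. □

### 3.3. Simultaneous estimators of $H$ and of $\sigma$

The four models of [6] combine $\sigma(x)=\sigma$ or $\sigma x$, where $\sigma>0$, with $\mu(x)=\mu$ or $\mu x$. When $\sigma(x)=\sigma x$, the solutions for the drifts $\mu x$ and $\mu$ are respectively

$$c\,e^{\mu t+\sigma b_H(t)}\qquad\text{and}\qquad e^{\sigma b_H(t)}\Big(c+\mu\int_0^te^{-\sigma b_H(s)}\,\mathrm ds\Big).$$

In these two models the setting of [6] requires $c\ne0$, and also $c\mu\ge0$ in the second. Thus $X$ never vanishes.

Take $h\equiv1$ if $\sigma(x)=\sigma$, and $h(x)=|x|^{-k}$ on $\mathbb R\setminus\{0\}$ if $\sigma(x)=\sigma x$. In every case $f\equiv\sigma^k$. The observed quantity is

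$$M_k(\varepsilon):=\int_0^1h(X_\varepsilon(u))|\ddot X_\varepsilon(u)|^k\,\mathrm du=m_k\,\sigma_{2H}^k\,\varepsilon^{k(H-2)}V_\varepsilon(h). \tag{7}$$

Suppose that $c_1,\dots,c_\ell$ are not all equal. Put $y_i:=\log c_i-\ell^{-1}\sum_j\log c_j$ and $z_i:=y_i/\sum_jy_j^2$, so that $\sum z_i=0$ and $\sum z_i\log c_i=1$. The least squares estimators of [6] are

$$\widehat H_k:=2+\frac1k\sum_iz_i\log M_k(c_i\varepsilon),\qquad \widehat\sigma_k:=\frac{\exp(\widehat B_k/k)}{m_k^{1/k}\,\sigma_{2\widehat H_k}},$$

where $\sigma_{2\widehat H_k}$ is defined by the integral in (3) and

$$\widehat B_k:=\frac1\ell\sum_i\big[\log M_k(c_i\varepsilon)-k(\widehat H_k-2)\log(c_i\varepsilon)\big].$$

**Theorem 3.3.** *In each of the four models, $\widehat H_k\to H$ almost surely and $\widehat\sigma_k\to\sigma$ in probability. With $\tau=\tau(\mathbf c,\mathbf z/k)$, we have the convergence in law*

$$\left(\frac{\widehat H_k-H}{\sqrt\varepsilon},\ \frac{\widehat\sigma_k-\sigma}{\sqrt\varepsilon\,\log\varepsilon}\right)\Longrightarrow(\tau N,\,-\sigma\tau N).$$

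**Proof of Theorem 3.3.** Let $e_i:=k^{-1}\log(V_{c_i\varepsilon}(h)/\sigma^k)$. By Theorem 3.2(1), $e_i\to0$ almost surely. By (6), (4) and $\log(1+x)=x+O(x^2)$,

$$e_i=\frac1k\int_0^1g_k(Z_{c_i\varepsilon}(u))\,\mathrm du+o_P(\sqrt\varepsilon)=O_P(\sqrt\varepsilon).$$

Substituting (7) in the definitions gives the identities

$$\widehat H_k-H=\sum_iz_ie_i,\qquad \log\frac{\widehat\sigma_k}\sigma=\frac1\ell\sum_i\big[e_i-(\widehat H_k-H)\log(c_i\varepsilon)\big]+\log\frac{\sigma_{2H}}{\sigma_{2\widehat H_k}}.$$

The first shows that $\widehat H_k\to H$ almost surely. It also shows that $(\widehat H_k-H)/\sqrt\varepsilon=S_\varepsilon(1)+o_P(1)$ with $\mathbf d=\mathbf z/k$, and this converges in law to $\tau N$ by Theorem 3.1(2).

Since $|\widehat\varphi(y)|\le\mathbf C\min(1,y^{-2})$, the integral in (3) is a positive $C^1$ function of $H\in\,]0,2[$. The second identity thus becomes

$$\log(\widehat\sigma_k/\sigma)=-(\widehat H_k-H)\log\varepsilon+O_P(\sqrt\varepsilon).$$

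The right side tends to zero in probability, and exponentiating gives the remaining assertions. □

**Remark 1.** The variances in [6] are written with the Hermite polynomials $H_n$. To recover that form, combine $H_{n+2}(x)=xH_{n+1}(x)-(n+1)H_n(x)$ with the identity $\mathbb E[F(N)H_{n+1}(N)]=\mathbb E[F'(N)H_n(N)]$ for $F(x)=x|x|^k$. This gives

$$\mathbb E[|N|^kH_{n+2}(N)]=(k-n)\,\mathbb E[|N|^kH_n(N)].$$

Hence $g_k=\sum_{n\ge1}\hat g_{2n,k}H_{2n}$ with $\hat g_{2n,k}=\frac1{(2n)!}\prod_{i=0}^{n-1}(k-2i)$. For jointly Gaussian standard variables $N,N'$ with correlation $\rho$, one has $\mathbb E[H_m(N)H_n(N')]=\delta_{mn}\,n!\,\rho^n$. By monotone convergence for each pair $i,j$,

$$\tau^2(\mathbf c,\mathbf d)=\sum_{n\ge1}\hat g_{2n,k}^2\,(2n)!\sum_{i,j}d_id_j\int\rho_H^{2n}(x,c_i,c_j)\,\mathrm dx. \tag{8}$$

So our $\sigma_{g_k}$ is that of [6], and $\tau^2(\mathbf c,\mathbf z/k)$ is the constant $\sigma^2_{g_k,\ell}(\mathbf c,\sqrt{\mathbf c}\,(\mathbf z/k))$ of [6, Theorem 3.2].

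**Remark 2.** As observed in [6], the choice $k=2$ minimizes this variance. Indeed, each term of the series (8) is the integral of a covariance function, hence nonnegative. For $\mathbf d=\mathbf z/k$ the first term does not depend on $k$, and the others vanish when $k=2$.

**Remark 3.** Theorem 3.2 with $f\equiv\sigma^k$ contains Theorem 3.1 of [6]. If $H$ is known, it also shows that $\tilde\sigma_k:=V_\varepsilon(h)^{1/k}$ converges almost surely to $\sigma$, and that $(\tilde\sigma_k-\sigma)/\sqrt\varepsilon\Rightarrow\sigma\sigma_{g_k}N/k$. This is Theorem 3.3 of [6].

## 4. Final remark

The argument uses two features of the problem. The derivative of $g_k$ is square integrable for the Gaussian measure, and the correlations of $Z_\varepsilon$ are integrable, even after multiplication by the lag. The second feature comes from taking two derivatives. It fails for the first derivative when $H>1/2$, so our proof does not replace the first-order results of [4]. We have not discussed the tests under contiguous alternatives of [6, Section 3.3].

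## Appendix

**Proof of Lemma 3.1.**

*A Gaussian inequality.* Let $(\xi,\eta)$ be a centered, finite-dimensional Gaussian vector. Let $\Phi,\Psi$ be smooth complex functions whose derivatives have polynomial growth. Then

$$|\operatorname{Cov}(\Phi(\xi),\Psi(\eta))|\le\sum_{p,q}|\mathbb E[\xi_p\eta_q]|\;\|\partial_p\Phi(\xi)\|_{L^2}\,\|\partial_q\Psi(\eta)\|_{L^2}. \tag{A.1}$$

To see this, let $\eta'$ be a copy of $\eta$ independent of $(\xi,\eta)$, and put $\eta^\theta:=\eta\cos\theta+\eta'\sin\theta$. The vector $\eta^\theta$ has the law of $\eta$. Its derivative $\dot\eta^\theta$ in $\theta$ is uncorrelated with $\eta^\theta$, and $\mathbb E[\xi_p\dot\eta^\theta_q]=-\sin\theta\,\mathbb E[\xi_p\eta_q]$. Gaussian integration by parts therefore gives

$$\begin{aligned}\frac{\mathrm d}{\mathrm d\theta}\mathbb E[\Phi(\xi)\Psi(\eta^\theta)]&=\sum_q\mathbb E[\dot\eta^\theta_q\,\Phi(\xi)\,\partial_q\Psi(\eta^\theta)]\\&=-\sin\theta\sum_{p,q}\mathbb E[\xi_p\eta_q]\,\mathbb E[\partial_p\Phi(\xi)\,\partial_q\Psi(\eta^\theta)].\end{aligned}$$

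Integrating over $[0,\pi/2]$ and using the Cauchy–Schwarz inequality proves (A.1).

*Two correlation bounds.* Put $r(x):=(1+|x|)^{2H-4}$. Since $H<1$, the function $(1+|x|)r(x)$ is integrable. We claim that, uniformly in $x,t,u$,

$$|\rho_H(x,c_i,c_j)|\le\mathbf C\,r(x),\qquad|\mathbb E[b_H(t)Z_{c_i\varepsilon}(u)]|\le\mathbf C\varepsilon^H. \tag{A.2}$$

Because $\int\ddot\varphi=0$, the correlation $\rho_H(x,c_i,c_j)$ is a constant multiple of

$$\iint\ddot\varphi(s)\ddot\varphi(s')\,|x-c_is+c_js'|^{2H}\,\mathrm ds\,\mathrm ds'.$$

For $|x|\ge2(c_i+c_j)$, two integrations by parts in each variable bound it by $\mathbf C|x|^{2H-4}$. For the other $x$ we use $|\rho_H|\le1$.

For the second bound, the derivative of $v\mapsto\mathbb E[b_H(t)b_H(v)]$ is $(2H-1)$-Hölder on $\mathbb R$, uniformly in $t$. Applying (2) to this function, with $p$ its tangent line at $u$, gives $|\mathbb E[b_H(t)D_{c_i\varepsilon}b_H(u)]|\le\mathbf C\varepsilon^{2H}$. This proves (A.2).

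*Conclusion.* Let $g^{(n)}(x):=(x^2+1/n)^{k/2}/m_k-1$. These functions are smooth, and $g^{(n)}(N)\to g_k(N)$ in $L^2$. Since $k\ge1$, their derivatives are bounded by $\mathbf C(1+x^2)^{(k-1)/2}$ uniformly in $n$. Applying (A.1) with $\Phi=\Psi=g^{(n)}$ and letting $n\to\infty$ gives

$$|\mathbb E[g_k(Z_{c_i}(x))g_k(Z_{c_j}(0))]|\le\mathbf C\,r(x).$$

Hence $|R|\le\mathbf Cr$, which proves assertion (1).

For fixed $\varepsilon$, the map $u\mapsto G_\varepsilon(u)$ is continuous in $L^2$. So $S_\varepsilon(f)$ is the $L^2$ limit of

$$S^{(n)}(f):=\frac1{n\sqrt\varepsilon}\sum_{p=1}^n\sum_{i=1}^\ell d_i\,f(p/n)\,g^{(n)}\big(Z_{c_i\varepsilon}(p/n)\big).$$

Let $F(x)$ be either $x$ or $e^{\mathrm ix}$, so that $|F'|=1$. The partial derivative of $F(S^{(n)}(f))$ in the coordinate $Z_{c_i\varepsilon}(p/n)$ has $L^2$ norm at most $\mathbf C|f(p/n)|/(n\sqrt\varepsilon)$. Apply (A.1) with the first bound in (A.2), and let $n\to\infty$:

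$$\big|\operatorname{Cov}\big(F(S_\varepsilon(f)),F(S_\varepsilon(\tilde f))\big)\big|\le\frac{\mathbf C}\varepsilon\iint|f(u)\tilde f(v)|\,r\Big(\frac{v-u}\varepsilon\Big)\,\mathrm du\,\mathrm dv.$$

Assertion (2) follows, because

$$\frac1\varepsilon\iint_{u<t<v}r\Big(\frac{v-u}\varepsilon\Big)\,\mathrm du\,\mathrm dv=\varepsilon\int_0^\infty x\,r(x)\,\mathrm dx.$$

Finally, apply (A.1) to $e^{\mathrm iY}$ and $e^{\mathrm iS^{(n)}(f)}$, with the second bound in (A.2). The sum has $n\ell$ terms, each at most $\mathbf C\varepsilon^H\|f\|_\infty/(n\sqrt\varepsilon)$, where $\mathbf C$ now depends on $Y$. Letting $n\to\infty$ proves assertion (3). □
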